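\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Dirs}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pb}{Problem}

\title{Helly Numbers for Line Transversals to Disjoint Balls of Unequal Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Helly number for line transversals to disjoint balls in $\R^d$ with radii in $[1,\gamma]$ is $\Theta\bigl(d+\sqrt{d\gamma\min\{d,\log 2\gamma\}}\bigr)$, uniformly in $d$ and $\gamma$. For $d\ge4$ and families of at least $C\gamma\log2\gamma$ balls, it is enough that every $4d-3$ balls have a transversal. This constant is optimal for large $\gamma$, and the threshold on the number of balls is optimal up to the value of~$C$. We also prove a Helly-type theorem, with Helly number $O(d)$, for pairwise-inflatable balls of arbitrary radii.
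\end{abstract}

\section{Introduction}

By Helly's theorem, whether finitely many convex sets in $\R^d$ share a point can be decided by looking at $d+1$ of them at a time. One may ask for a similar test for the existence of a \emph{line transversal}, a line that meets all the sets. A family has property $T$ if it has a line transversal, and property $T(k)$ if all its subfamilies of size at most $k$ do. The \emph{Helly number} of a class of families is the least $k$ for which $T(k)$ implies $T$ throughout the class. This paper studies how the Helly number of disjoint balls depends on their radii.

\paragraph{History.}
Danzer~\cite{Danzer} showed that disjoint unit discs in the plane have Helly number $5$, and conjectured that a Helly number exists in every dimension. Holmsen, Katchalski and Lewis~\cite{HKL} proved this in $\R^3$. Cheong, Goaoc, Holmsen and Petitjean~\cite{CGHP} proved it in general: for disjoint unit balls in $\R^d$, $T(4d-1)$ implies $T$. Colin de Verdi\`ere, Ginot and Goaoc~\cite{CGG} lowered the constant to $4d-2$ for $d\ge6$, and Cheong, Goaoc and Holmsen~\cite{CGH} gave the lower bound $2d-1$. In the plane, the constant $5$ is needed even for arbitrarily large families~\cite{AGPW}.

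These upper bounds use the fact that congruent balls have very few geometric permutations~\cite{CGN,HCGY}, and no Helly number exists if the radii are unrestricted. On the other hand, Borcea, Goaoc and Petitjean~\cite{BGP} extended the results of~\cite{CGHP} on transversals with a \emph{prescribed} order to all disjoint balls. If the \emph{radius ratio} (largest radius over smallest) is at most $\gamma$, the number of geometric permutations is bounded in terms of $\gamma$~\cite{HXC,ZS}; Zhou and Suri's bound is $O(\gamma^{\log\gamma})$. Combined with~\cite{BGP,CGG}, this gives a finite Helly number, but with a bound superpolynomial in $\gamma$.

A family is \emph{pairwise-inflatable}~\cite{CGHP} if any two of its balls, of radii $r$ and $r'$, have centers at squared distance more than $2(r^2+r'^2)$. Disjoint congruent balls are an example, but the radius ratio can be arbitrary. The extension of the $4d-1$ theorem to such families is left open in~\cite{CGHP}, in the discussion of Problem~1.

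\paragraph{Our results.}
Let $H(d,\gamma)$ be the Helly number of finite families of disjoint balls in $\R^d$ with radius ratio at most $\gamma$. We determine it up to a factor that depends on neither parameter.

\begin{theo}\label{order}
For all $d\ge2$ and $\gamma\ge1$,
\[
H(d,\gamma)=\Theta\Bigl(d+\sqrt{d\,\gamma\,\min\{d,\log2\gamma\}}\Bigr).
\]
\end{theo}

Thus $H(d,\gamma)$ has order $d\sqrt\gamma$ for $d\le\log2\gamma$, order $\sqrt{d\gamma\log2\gamma}$ for $\log2\gamma\le d\le\gamma\log2\gamma$, and order $d$ beyond that. For large families, and in high dimension, we obtain exact constants. Put
\[
h=\max\{4d-3,\ 2d+5\},
\]
so that $h=4d-3$ for $d\ge4$, and $h=4d-1$ for $d=3$.

\begin{theo}\label{exact}
There is an absolute constant $C$ such that the following hold for all $d\ge2$ and $\gamma\ge1$, for families of disjoint balls in $\R^d$ with radius ratio at most $\gamma$.
\begin{enumerate}
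\item[(i)] For families of at least $C\gamma\log2\gamma$ balls, $T(h)$ implies $T$. If $\gamma\ge800d^2$, there are arbitrarily large families with $T(4d-4)$ but not $T$.
\item[(ii)] If $d\ge C\gamma\log2\gamma$, then $H(d,\gamma)=4d-4$.
\item[(iii)] If $\gamma\log2\gamma\ge Cd$, there is a family of $\Omega(\gamma\log2\gamma)$ balls with $T(4d)$ but not $T$.
\end{enumerate}
\end{theo}

So the conclusion of the $4d-1$ theorem survives up to a radius ratio of order $d/\log d$, and no further. For $d\ge3$ it also holds at every ratio once the family is large. Part~(iii) shows that the thresholds in (i) and (ii) have the right order. Finally, we treat pairwise-inflatable balls.

\begin{theo}\label{inflatable}
The number of geometric permutations of a pairwise-inflatable family of balls in $\R^d$ is bounded by an absolute constant. The Helly number of such families is $O(d)$.
\end{theo}

\paragraph{Paper outline.}
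A minimal family of $n$ balls without a transversal has a large subfamily with at least $n/2d$ geometric permutations (Proposition~\ref{many}). Transversals to many balls are nearly parallel (Lemma~\ref{count}), and nearly parallel lines realize few orders (Proposition~\ref{few}). Comparing these estimates gives the upper bound of Theorem~\ref{order}. The exact constants come from a finer count based on the Borsuk--Ulam theorem (Proposition~\ref{fine}). For the lower bounds, in Section~\ref{sec:lower}, we pin many lines at once and then perturb the balls so that about $d$ of them are needed to exclude each line.

\section{Preliminaries}

Families are finite and consist of pairwise disjoint closed balls. A ball $X$ has center $c_X$ and radius $r_X$, and $\F-X$ means $\F\setminus\{X\}$. Hidden constants are absolute unless stated otherwise, and ``sufficiently small'' means smaller than a suitable absolute constant. In each proof, $K$ is a large absolute constant, chosen after the hidden ones. We write $L=\log2\gamma$ (natural logarithm).

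\paragraph{Transversals.}
The \emph{position} of a ball $X$ along an oriented line with unit direction $v$ is $\tau_X=c_X\cdot v$. A transversal meets the balls in the order of their positions. This order, up to reversal, is its \emph{geometric permutation}. A transversal is \emph{strict} if it meets the interior of every ball. A family is \emph{critical} if it has no transversal but its proper subfamilies do. The Helly number is the largest size of a critical family.

We use the following result. It is proved for pairwise-inflatable balls in~\cite[Proposition~4 and statements 11--14]{CGHP}, and extended to all disjoint balls in~\cite[Theorem~1 and its corollaries]{BGP}.

\begin{theo}[\cite{BGP,CGHP}]\label{known}
Let $\F$ be an ordered family of at least two disjoint balls in $\R^d$.
\begin{enumerate}
\item[(a)] The directions of the order-respecting transversals to $\F$ form a convex subset of the sphere.
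\item[(b)] If $\F$ has an order-respecting transversal $\ell$ but no strict one, then $\ell$ is the only order-respecting transversal to some subfamily of at most $2d-1$ balls.
\end{enumerate}
\end{theo}

\paragraph{Packing along a line.}
The next two lemmas replace volume arguments, whose constants would depend on~$d$.

\begin{lemma}\label{three}
Among three disjoint balls met by a line, there are two with $(\tau_X-\tau_Y)^2>r_Xr_Y$.
\end{lemma}
\begin{proof}
Let $r_Xw_X$ be the vector to $c_X$ from the nearest point of the line, so $|w_X|\le1$. The sum of the three vectors $w_X$ has nonnegative squared length, so $w_X\cdot w_Y\ge-1/2$ for two of them. Then
$(r_X+r_Y)^2<|c_X-c_Y|^2\le(\tau_X-\tau_Y)^2+r_X^2+r_Y^2+r_Xr_Y$.
\end{proof}

\begin{lemma}\label{count}
Let $\F$ have radii in $[1,\gamma]$ and two transversals $\ell,\ell'$ at angle $\theta\in(0,\pi/2]$. An interval of length $\lambda$ contains $O(1+\theta^{-1}\log(1+\theta\lambda))$ of the positions along $\ell$. Moreover, $|\F|=O(L/\theta)$.
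\end{lemma}
\begin{proof}
Put the origin at the point of $\ell$ closest to $\ell'$. The point of $\ell$ at position $\tau_X$ lies in $X$ and is at distance at least $|\tau_X|\sin\theta$ from $\ell'$. Hence $\theta|\tau_X|\le\pi r_X$ and $1+\theta|\tau_X|\le5r_X$. Let $\Phi(t)=\int_0^t du/(1+\theta|u|)$. If $|\Phi(\tau_X)-\Phi(\tau_Y)|\le1/10$, then $1+\theta|u|$ varies by a factor less than $2$ between $\tau_X$ and $\tau_Y$, so $|\tau_X-\tau_Y|\le\min\{r_X,r_Y\}$. By Lemma~\ref{three}, an interval of length $1/10$ contains at most two of the numbers $\Phi(\tau_X)$. This gives the first claim. The second follows because $|\tau_X|\le\pi\gamma/\theta$.
\end{proof}

\paragraph{Switched pairs.}
In a pair $\pi=\{A,B\}$ with $r_A\ge r_B$, call $A$ the \emph{head} and $B$ its \emph{partner}; ties are broken once and for all. We attach to $\pi$ the quantities
\[
n=\frac{c_A-c_B}{|c_A-c_B|},\qquad \kappa=\frac{|c_A-c_B|}{r_A+r_B}>1,\qquad s=\sqrt{r_Ar_B},\qquad o=c_A-\kappa r_An=c_B+\kappa r_Bn .
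\]

\begin{lemma}\label{pair}
Let a line with direction $v$ meet $A$ and $B$, let $o+a$ be its point closest to $o$, and let $\beta=|n\cdot v|$. Then $\kappa^2(1-\beta^2)\le1$, $|a|\le s\beta$ and $|a\cdot n|\le r_A\beta^2$.
\end{lemma}
\begin{proof}
Let $n'$ be the component of $n$ orthogonal to $v$. We have $|\kappa r_An'-a|\le r_A$ and $|\kappa r_Bn'+a|\le r_B$. Adding gives $\kappa|n'|\le1$. Squaring, and using $\kappa>1$, gives
\[
|a|^2-2\kappa r_A\,a\cdot n\le r_A^2\beta^2,\qquad |a|^2+2\kappa r_B\,a\cdot n\le r_B^2\beta^2 .
\]
These imply the bound on $a\cdot n$. Dividing them by $r_A$ and $r_B$ and adding gives the bound on $|a|$.
\end{proof}

A \emph{$\theta$-bundle} is a finite set of oriented lines whose pairwise angles are at most $\theta$. Unoriented lines with small pairwise angles can always be oriented to form a bundle with the same angles. Two lines \emph{switch} a pair if both meet both balls, in opposite orders. A pair is \emph{switched in} a bundle if two lines of the bundle switch it. In that case $n\cdot v$ takes both signs, so $|n\cdot v|\le\theta$ for every direction $v$ of the bundle. If $\theta\le1/2$, then $\kappa\le2$ and
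\begin{equation}\label{close}
|(c_X-o)\cdot v|\le2\theta r_A\qquad\text{for }X\in\{A,B\}.
\end{equation}

\section{Nearly parallel transversals realize few orders}

The main geometric step is the following bound.

\begin{prop}\label{few}
Let $\F$ have radii in $[1,\gamma]$, and consider a bundle of transversals to $\F$ whose largest angle is $\theta>0$. If $\theta^3\gamma$ is sufficiently small, the bundle induces $O(1+\min\{\theta\gamma,\sqrt\gamma\})$ orders on $\F$.
\end{prop}

We first study how two switched pairs interact. Quantities attached to a pair $\pi_i$ carry the index $i$.

\begin{lemma}\label{two}
Let $\theta$ be sufficiently small, and let lines $\ell,\ell'$ with directions $v,v'$ at angle at most $\theta$ switch two distinct pairs $\pi_1,\pi_2$. Let $R$ be the largest radius in $\pi_1\cup\pi_2$, and put $\alpha_i=|n_i\cdot(v-v')|$ and $\alpha=\alpha_1+\alpha_2$.
\begin{enumerate}
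\item[(a)] $|o_1-o_2|=O(R\alpha)$.
\item[(b)] If the two heads are distinct and $\ell$ meets each head after its partner, then one of the heads has radius $O(\theta^2R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $o_i+a_i$ and $o_i+a_i'$ be the points of $\ell$ and $\ell'$ closest to $o_i$. Since $\alpha_i=|n_i\cdot v|+|n_i\cdot v'|\le\theta$, Lemma~\ref{pair} gives
\[
|a_i|+|a_i'|\le s_i\alpha_i,\qquad |a_i\cdot n_i|+|a_i'\cdot n_i|\le R\alpha_i^2,\qquad \kappa_i^2\le1+2\alpha_i^2 .
\]
With $z=o_2-o_1$, $\lambda=z\cdot v$ and $\lambda'=z\cdot v'$ we have
\begin{equation}\label{z}
z+a_2-a_1=\lambda v,\qquad z+a_2'-a_1'=\lambda'v'.
\end{equation}

(a) If the pairs share a ball $X$, then $|\lambda|\le|(c_X-o_1)\cdot v|+|(c_X-o_2)\cdot v|\le2R\alpha$, and \eqref{z} gives the claim. So let the pairs be disjoint. We derive a contradiction from $R\alpha\le\eps|z|$, where $\eps$ is a small absolute constant.

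By \eqref{z}, $|\lambda|,|\lambda'|\ge(1-\eps)|z|$. As $|\lambda-\lambda'|\le\theta|z|$, the numbers $\lambda$ and $\lambda'$ have the same sign. Take the scalar product of both equations \eqref{z} with $n_1$. The right-hand sides have opposite signs and differ by at least $(1-\eps)|z|\alpha_1$. Therefore
\begin{equation}\label{zn}
\max\bigl\{|z\cdot n_1|,\ (1-\eps)|z|\alpha_1\bigr\}\le|(a_2-a_1)\cdot n_1|+|(a_2'-a_1')\cdot n_1|\le s_2\alpha_2+R\alpha_1^2 .
\end{equation}
In particular $(1-2\eps)|z|\alpha_1\le s_2\alpha_2$. The same holds with the indices exchanged, so $(1-2\eps)^2|z|^2\le s_1s_2$.

For $X\in\pi_i$ put $u_X=c_X-o_i=\pm\kappa_ir_Xn_i$. Match the balls $X$ of $\pi_1$ with the balls $Y$ of $\pi_2$ so that $u_X\cdot u_Y\ge0$ for both couples. The product of the four radii is $s_1^2s_2^2$, so one couple satisfies $g^2:=r_Xr_Y\ge s_1s_2$. Then $|z|\le g/(1-2\eps)$ and $R\alpha=O(\eps g)$. Since $r_Xs_2\le gR$, inequality \eqref{zn} yields $|z\cdot u_X|\le2(gR\alpha+R^2\alpha^2)=O(\eps g^2)$. Also $|u_X|^2\le r_X^2+2R^2\alpha^2$. The same bounds hold for $Y$. Hence
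\[
(r_X+r_Y)^2<|z+u_Y-u_X|^2\le r_X^2+r_Y^2+(1+O(\eps))g^2 ,
\]
which is false for small $\eps$.

(b) Let $R_1,R_2$ be the radii of the heads and $\nu=|n_1+n_2|$. By hypothesis $n_i\cdot v>0>n_i\cdot v'$, so
\[
\alpha=(n_1+n_2)\cdot(v-v')\le\theta\nu .
\]
From \eqref{z}, part (a) and $a_2\cdot n_1=a_2\cdot(n_1+n_2)-a_2\cdot n_2$ we get $|z\cdot n_1|\le R_2\alpha\nu+O(R\alpha^2)$. Likewise $|z\cdot n_2|\le R_1\alpha\nu+O(R\alpha^2)$. The heads are disjoint, so
\[
(R_1+R_2)^2<|z|^2+2z\cdot(\kappa_2R_2n_2-\kappa_1R_1n_1)+(\kappa_1R_1+\kappa_2R_2)^2-\kappa_1\kappa_2R_1R_2\nu^2 .
\]
Thus $R_1R_2\nu^2=O(R^2\alpha^2+R_1R_2\alpha\nu)=O(\theta^2R^2+\theta R_1R_2)\,\nu^2$. For small $\theta$ this gives $R_1R_2=O(\theta^2R^2)$, and $R=\max\{R_1,R_2\}$.
\end{proof}

\begin{cor}\label{cluster}
Let $\theta$ be sufficiently small, and let $\pi_1\ne\pi_2$ be switched in a $\theta$-bundle of transversals to $\pi_1\cup\pi_2$. Let $R$ be the largest radius in $\pi_1\cup\pi_2$. Along any line of the bundle, the positions of these balls lie in an interval of length $O(\theta R)$. One of the balls has radius $O(\theta R)$.
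\end{cor}
\begin{proof}
Take two lines that switch $\pi_1$. If they agree on $\pi_2$, a line that disagrees with them on $\pi_2$ also disagrees with one of them on $\pi_1$. So two lines switch both pairs. The first claim now follows from Lemma~\ref{two}(a) and \eqref{close}, and the second from Lemma~\ref{three}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
Call a switched pair \emph{heavy} if its head has radius more than $K\theta^2\gamma$, and \emph{light} otherwise. There is at most one light pair, since two would give a ball of radius $O(K\theta^3\gamma)<1$ by Corollary~\ref{cluster}.

At most two balls are heads of heavy pairs. Indeed, among three such heads, Lemma~\ref{three} and Corollary~\ref{cluster} give two with $r_Xr_Y=O(\theta^2\max\{r_X,r_Y\}^2)$, and then one has radius $O(\theta^2\gamma)$. By \eqref{close}, all partners of a head have positions within $4\theta\gamma$ of its own. Apply Lemma~\ref{count} to two lines of the bundle at angle $\theta$. Since $\log(1+x^2)\le\min\{x,x^2\}$ for $x\ge0$, the number $m$ of switched pairs satisfies
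\[
m=O\bigl(1+\theta^{-1}\log(1+\theta^2\gamma)\bigr)=O(1+\min\{\theta\gamma,\sqrt\gamma\}).
\]

Split the bundle into at most two classes according to the order of the light pair. We claim that within a class, no two pairs are met in all four combinations of orders. Such pairs would be heavy. If their heads are distinct, one line meets both heads after their partners and another meets both before, contrary to Lemma~\ref{two}(b). Otherwise the pairs are $\{A,B\}$ and $\{A,B'\}$ with head $A$, and the class realizes the orders $B'AB$ and $BAB'$. Then $\{B,B'\}$ is switched in the class, hence heavy, say with head $B$. Now Lemma~\ref{two}(b) applies to $\{A,B'\}$ and $\{B,B'\}$ and gives the same contradiction.

By Sauer's lemma~\cite{Sauer}, a set of binary vectors of length $m$ in which no two coordinates take all four pairs of values has at most $m+1$ elements. So the bundle induces at most $2(m+1)$ orders.
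\end{proof}

\section{The size of critical families}

We give two ways of bounding a critical family. The first combines the shrinking technique of~\cite{Hadwiger,CGHP} with Amenta's argument~\cite{Amenta} of removing constraints one at a time. It matters here that only few balls are removed.

\begin{prop}\label{many}
Let $\F$ be a critical family of $n$ balls in $\R^d$, and let $k=\lceil n/2d\rceil$. Some subfamily of $n-k$ balls has at least $k$ geometric permutations.
\end{prop}
\begin{proof}
We may assume $k\ge2$. Put $\rho(\G,\ell)=\max_{X\in\G}\dist(c_X,\ell)/r_X$ and $\rho(\G)=\min_\ell\rho(\G,\ell)$. Call $\ell$ \emph{optimal} for $\G$ if it attains this minimum. Suppose $\ell$ is optimal, $|\G|\ge2$ and $\rho(\G)\le1$. Then there is a \emph{basis} $\PP\subseteq\G$ of at most $2d-1$ balls, meaning that $\ell$ is the only line with $\rho(\PP,\cdot)\le\rho(\G)$ that induces the same geometric permutation on $\PP$ as $\ell$. If $\rho(\G)>0$, this is Theorem~\ref{known}(b) for the balls shrunk by the factor $\rho(\G)$. If $\rho(\G)=0$, any two balls will do.

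Start with $\G_0=\F$ and $\rho_0=1$. At step $j\ge1$ we delete one ball from $\G_{j-1}$ to get $\G_j$, put $\rho_j=\rho(\G_j)$, and choose an optimal line $\ell_j$ for $\G_j$ with a basis $\PP_j$. After step $j$, the balls of $\G_j\setminus(\PP_1\cup\dots\cup\PP_j)$ are \emph{free}. Only free balls are deleted. We maintain, for every free $Z$, an optimal line $m_Z$ for $\G_j-Z$ with
\begin{equation}\label{inv}
\rho(\G_j-Z)\le\rho_j<\rho(\{Z\},m_Z).
\end{equation}
This holds for $j=0$ because $\F$ is critical.

If $j<k$, then $2dj<n$ and a free ball exists. Delete a free ball $X$ that maximizes $\rho(\G_j-X)$, and let $\ell_{j+1}=m_X$. Then $\rho_{j+1}\le\rho_j$. Let $Z$ be a ball that remains free. By the choice of $X$,
\[
\rho(\G_{j+1}-Z,m_Z)\le\rho(\G_j-Z)\le\rho_{j+1}.
\]
If $\rho(\G_{j+1}-Z)=\rho_{j+1}$, we keep $m_Z$. Otherwise we replace it by any optimal line for $\G_{j+1}-Z$. That line satisfies $\rho(\{Z\},m_Z)>\rho_{j+1}$, for if not, a small translation towards $c_Z$ would give $\rho(\G_{j+1})<\rho_{j+1}$. So \eqref{inv} is preserved.

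Suppose that $\ell_{j+1}$ and $\ell_i$, where $1\le i\le j$, induce the same geometric permutation on $\PP_i$. Since $\rho(\PP_i,\ell_{j+1})\le\rho_{j+1}\le\rho_i$, the two lines coincide. If $\rho_i=\rho_j$, this contradicts $\rho(\{X\},\ell_i)\le\rho_j<\rho(\{X\},\ell_{j+1})$. If $\rho_i>\rho_j$, the small translates of $\ell_{j+1}$ contradict the definition of a basis. Hence $\ell_1,\dots,\ell_k$ induce distinct geometric permutations on $\G_k$, which contains all the bases.
\end{proof}

The second bound is exact, but needs smaller angles.

\begin{prop}\label{fine}
Let $\F$ be a family in $\R^d$ with radii in $[1,\gamma]$ and no transversal, and let $\SSS\subseteq\F$ with $|\SSS|\ge2d$. For each $X\in\SSS$, let $\ell_X$ be a transversal to $\F-X$. Suppose these lines form a $\theta$-bundle with $\theta\gamma$ sufficiently small. Then some pair $\pi\subset\F$ switched in the bundle satisfies $|\SSS\setminus\pi|\le h-3$.
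\end{prop}

We need a topological lemma. Its part (a) follows the standard derivation of Helly-type theorems from the topological Radon theorem~\cite{BB,Matousek}.

\begin{lemma}\label{radon}
Let $\G$ be an ordered family of balls in $\R^d$, let $\SSS\subseteq\G$, and let $\Dirs$ be an open hemisphere. Suppose that for each $X\in\SSS$, the family $\G-X$ has an order-respecting transversal with direction in $\Dirs$.
\begin{enumerate}
\item[(a)] If $|\SSS|\ge2d$, then $\G$ has a transversal.
\item[(b)] If $|\SSS|\ge2d+1$, then $\G$ has an order-respecting transversal with direction in $\Dirs$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|\SSS|$ equals $2d$, respectively $2d+1$. Identify the lines with direction in $\Dirs$ with $\R^{2d-2}$. For $\emptyset\ne I\subsetneq\SSS$, let $U_I$ be the set of those lines that are order-respecting transversals to $\G\setminus I$. Their directions form a nonempty convex set by Theorem~\ref{known}(a). In each such direction a unique line minimizes $\rho(\G\setminus I,\cdot)$, and it depends continuously on the direction. Translating each line of $U_I$ onto this one shows that $U_I$ is contractible.

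Since $U_I$ grows with $I$, we can construct, face by face, a continuous map $f$ from the boundary of the simplex with vertex set $\SSS$ to $\R^{2d-2}$ that sends each face $I$ into $U_I$. The set
\[
\Sigma=\Bigl\{x\in\R^{\SSS}:\ \sum x_X=0,\ \sum|x_X|=2\Bigr\}
\]
is a centrally symmetric sphere of dimension $|\SSS|-2$. Consider the odd map $\varphi(x)=f(x^+)-f(x^-)$ on $\Sigma$, where $x^\pm$ are the positive and negative parts of $x$. If $\varphi(x)=0$, the line $f(x^+)=f(x^-)$ meets all of $\G$, because the supports of $x^+$ and $x^-$ are disjoint. So (a) follows from the Borsuk--Ulam theorem.

Suppose (b) fails. For each zero $x$ of $\varphi$, let $(X,Y)$ be the first pair, in a fixed list, that $f(x^+)$ meets in the wrong order. Then $X,Y\in\SSS$ and $x_Xx_Y<0$. The sign of $x_X$ is thus an odd, locally constant function on the compact zero set of $\varphi$. Extend it continuously to $\Sigma$ and let $\psi$ be the odd part of the extension. Then $(\varphi,\psi)$ is an odd map from a $(2d-1)$-sphere to $\R^{2d-1}$ without a zero, which is impossible.
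\end{proof}

\begin{proof}[Proof of Proposition~\ref{fine}]
All directions below lie in a fixed open hemisphere centered at a direction of the bundle. Any three balls are met by some $\ell_X$. By \eqref{close} and Lemma~\ref{three}, the switched pairs are therefore pairwise disjoint, and no line of the bundle meets a third ball between the two balls of a switched pair that it meets.

Order each unswitched pair as the lines meeting it do, and order each switched pair arbitrarily. The result is transitive on every triple, so it is a linear order on $\F$. Call these orders \emph{admissible}. A ball $X$ \emph{supports} an order if $\F-X$ has a transversal that respects it. By Lemma~\ref{radon}(a), at most $2d-1$ balls support any one order. In particular there is a switched pair. Suppose that every switched pair $\pi$ has $|\SSS\setminus\pi|\ge h-2\ge2d+3$.

For distinct switched pairs, write $\pi\to\pi'$ if the lines $\ell_X$ with $X\notin\pi\cup\pi'$ all agree on $\pi$. By Corollary~\ref{cluster}, $\pi\to\pi'$ or $\pi'\to\pi$. No pair has two outgoing arrows: any three pairs leave out some ball of $\SSS$, so such a pair would not be switched. Hence there are at most three switched pairs, and if there are three, their arrows form a cycle.

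Suppose $\pi_1\to\pi_2\to\pi_3\to\pi_1$. The balls of $\SSS$ outside the three pairs all support one admissible order $\prec$. Let $A\in\pi_1$. For each of the at least $2d+1$ balls $X\in\SSS\setminus(\pi_1\cup\pi_3)$, the line $\ell_X$ respects $\prec$ on $\F\setminus\{A,X\}$. Lemma~\ref{radon}(b), applied to $\F-A$, shows that $A$ supports $\prec$. By symmetry so do all six balls of the pairs. Thus all of $\SSS$ supports $\prec$, a contradiction.

So there are one or two switched pairs. For one of them, $\pi=\{A,B\}$, the lines $\ell_X$ with $X\notin\pi$ switch no other pair. Each of these lines respects, on $\F-X$, one of two admissible orders that differ only on $\pi$. The two orders coincide on $\F-A$ and on $\F-B$. By Lemma~\ref{radon}(b), both $A$ and $B$ support both orders. Each order is then supported by at most $2d-3$ balls of $\SSS\setminus\pi$. This gives $|\SSS\setminus\pi|\le4d-6\le h-3$, again a contradiction.
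\end{proof}

\section{Helly-type theorems}

We now prove the upper bounds. Families with radius ratio at most $\gamma$ are scaled to have radii in $[1,\gamma]$.

\paragraph{Bounded radius ratio.}
Both propositions of the previous section apply, because a large critical family forces small angles.

\begin{proof}[Proof of the upper bound in Theorem~\ref{order}]
Let $\F$ be critical of size $n$. We may assume $n>2d$ and $n\ge K\sqrt\gamma$. Proposition~\ref{many} gives at least $n/2d$ transversals to a subfamily of at least $n/2$ balls, with distinct geometric permutations. By Lemma~\ref{count}, their largest angle is $\theta=O(L/n)$. Thus $\theta^3\gamma=O(K^{-3}L^3/\sqrt\gamma)=O(K^{-3})$, and Proposition~\ref{few} yields
\[
n/2d=O\bigl(1+\min\{\gamma L/n,\sqrt\gamma\}\bigr).
\]
Hence $n=O\bigl(d+\min\{\sqrt{d\gamma L},\,d\sqrt\gamma\}\bigr)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{exact}(ii)]
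For $C$ large we have $d\ge4$. Suppose $\F$ is critical with $n\ge4d-3$ balls, and choose a transversal $\ell_X$ to each $\F-X$. Any two of these lines meet $n-2$ common balls, so their angle is $O(L/d)=O(1/(C\gamma))$. Proposition~\ref{fine} with $\SSS=\F$ gives $n\le h-1=4d-4$, a contradiction.
\end{proof}

\paragraph{Large families.}
Here a critical subfamily may be small, so we control the angles with two distant balls.

\begin{proof}[Proof of the first claim of Theorem~\ref{exact}(i)]
Let $\F$ have $T(h)$ and at least $C\gamma L$ balls. For some $r$, a subfamily $\G$ of $\Omega(C\gamma)$ balls has its radii in $[r,2r]$. Let $E_1,E_2\in\G$ have centers at the largest distance, say $\Delta r$, and let $u$ be the direction from one center to the other. We claim that $|\G|=O(\Delta)$.

Any three balls of $\G$ have, together with $E_1$ and $E_2$, a transversal whose direction is within $O(1/\Delta)$ of $u$. Along it, two of the three satisfy $|\tau_X-\tau_Y|>r$ by Lemma~\ref{three}, and hence $|c_X-c_Y|\le5|\tau_X-\tau_Y|$. If $\Delta$ exceeds a suitable absolute constant $\Delta_0$, it follows that $|(c_X-c_Y)\cdot u|>r/2$, and so $|\G|\le4\Delta+2$. If $\Delta\le\Delta_0$, a line meets at most $2\Delta_0+2$ balls of $\G$. Then either $|\G|$ or $h$ is at most $2\Delta_0+2$. In the latter case $d$ is bounded, and comparing volumes bounds $|\G|$. This proves the claim. Taking $C$ large, we obtain
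\[
|c_{E_1}-c_{E_2}|\ge K\gamma\max\{r_{E_1},r_{E_2}\}.
\]

Suppose $\F$ has no transversal. Let $\F'$ be minimal among the subfamilies that contain $E_1,E_2$ and have no transversal, and let $\SSS=\F'\setminus\{E_1,E_2\}$. Transversals $\ell_X$ to $\F'-X$, for $X\in\SSS$, meet $E_1$ and $E_2$, so they form a $\theta$-bundle with $\theta=O(1/(K\gamma))$. Also $|\F'|\ge h+1$. Proposition~\ref{fine} gives a switched pair $\pi$ with $|\SSS\setminus\pi|\le h-3$. Therefore $|\F'|=h+1$, and $\pi$ contains neither $E_1$ nor $E_2$.

Let $o$ and $n$ be the point and vector attached to $\pi$. We may assume $|c_{E_1}-o|\ge K\gamma r_{E_1}/2$. Let $u'$ be the direction of $c_{E_1}-o$. Consider any line that meets $E_1$ and both balls of $\pi$, with direction $v$ and at angle $\phi\le\pi/2$ to $u'$. By Lemma~\ref{pair} it passes within $\gamma|n\cdot v|$ of $o$, so
\[
\phi=O\Bigl(\frac{|n\cdot v|}{K}+\frac1{K\gamma}\Bigr).
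\]
Applying this to a line of the bundle that meets $\pi$, for which $|n\cdot v|\le\theta$, gives $|n\cdot u'|=O(1/(K\gamma))$. In general $|n\cdot v|\le|n\cdot u'|+\phi$. Hence $\phi=O(1/(K\gamma))$ for every such line.

By $T(h)$, the family $\F'-E_2$ has a transversal. We have just shown that adding it to the bundle keeps all angles $O(1/(K\gamma))$. Proposition~\ref{fine}, applied to $\SSS\cup\{E_2\}$, now gives $h=|\SSS|+1\le h-1$, a contradiction.
\end{proof}

\paragraph{Pairwise-inflatable balls.}
Along any line meeting two pairwise-inflatable balls,
\begin{equation}\label{infl}
(\tau_X-\tau_Y)^2>2(r_X^2+r_Y^2)-(r_X+r_Y)^2=(r_X-r_Y)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{inflatable}]
By Proposition~\ref{many} it suffices to prove the first claim. Choose one transversal for each geometric permutation. Let a smallest ball $B_0$ be the unit ball at the origin. Call $X$ \emph{remote} if $|c_X|\ge K$. A remote ball has $r_X<|c_X|/\sqrt2$, and the component of $c_X$ orthogonal to a transversal has length at most $r_X+1$. Hence $|\tau_X|\ge0.7|c_X|$ along every transversal. By Lemma~\ref{three}, only $O(K)$ balls have $|c_X|<2K$. We may therefore assume that a remote ball $X_0$ exists.

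Orient the lines so that $\tau_{X_0}>0$, and group them by the signs of the positions of the remote balls. Directions from different groups satisfy $|v-v'|\ge1.4$, that is, $v\cdot v'\le0.02$. Three such directions would have a sum of squared length at most $3.12$, although its component along $c_{X_0}$ is at least $2.1$. So there are at most two groups.

Fix a group. If it switches only pairs of balls with $|c_X|<2K$, it induces a bounded number of orders. Otherwise it switches a pair $\{X,Y\}$ with $|c_X|\ge2K$. Reversing all its lines if necessary, assume $\tau_X>0$. On some line $\tau_Y>\tau_X\ge1.4K$. So $Y$ is remote, and $\tau:=\min\{\tau_X,\tau_Y\}\ge0.7K$ on every line of the group.

Let $o,n,s$ be attached to $\{X,Y\}$. The hyperplane $\Pi$ through $o$ with normal $n$ separates $X$ from $Y$, and each line of the group crosses it at a position at least $\tau$. The point of the line at position $0$ lies in $B_0$, on the same side of $\Pi$ as the first of $X,Y$. Both orders occur, so $\Pi$ meets $B_0$. Consequently $|n\cdot v|\le2/\tau$ on every line of the group. As $|\tau_X-\tau_Y|\le(|c_X|+|c_Y|)\,|n\cdot v|$, both positions are at most $2\tau$, and so $s=O(\tau)$. By Lemma~\ref{pair}, the line passes within $O(1)$ of $o$. It also meets $B_0$, and $o\cdot v\ge0.7K$. Thus $v$ is within $O(1/K)$ of $o/|o|$, and the group is an $O(1/K)$-bundle.

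If the group switched two pairs, with largest radius $R$, then Corollary~\ref{cluster} would give a ball of radius $O(R/K)$ whose position is within $O(R/K)$ of that of the ball of radius $R$. This contradicts \eqref{infl}. So the group induces at most two orders.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Call a ball of a family without a transversal \emph{indispensable} if deleting it creates a transversal. A family with $m$ indispensable balls has $T(m-1)$. As in~\cite{CGH}, we obtain such families by perturbing pinned lines, but we pin several lines simultaneously.

\paragraph{Clamps.}
A \emph{clamp} on a line $\ell$ is a triple of disjoint balls tangent to $\ell$ of the following kind. In suitable orthonormal coordinates $(t,z,y)\in\R\times\R\times\R^{d-2}$ with $\ell$ as the $t$-axis, their centers are $(t_i,\sigma_ir_i,0)$, where $t_1<t_2<t_3$ and $(\sigma_1,\sigma_2,\sigma_3)=(1,-1,1)$. The outer balls lie in $z\ge0$ and the middle one in $z\le0$. So $\ell$ is the only line meeting the three balls in this order. A set of further balls tangent to $\ell$, with centers $(t_X,z_X,y_X)$, is \emph{independent} if the vectors $(y_X,t_Xy_X)\in\R^{2d-4}$ are linearly independent.

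\begin{lemma}\label{perturb}
Let $\ell_1,\dots,\ell_m$ be the only transversals to $\F$. Suppose the balls tangent to $\ell_j$ are those of a clamp $\mathcal C_j$ and of an independent set $\PP_j$, and that no ball of $\PP_j$ is tangent to another $\ell_i$. Suppose the $\PP_j$ are all empty or all nonempty. Then some arbitrarily small perturbation of $\F$, with no larger radius ratio, has no transversal and makes every ball of $\bigcup_j(\mathcal C_j\cup\PP_j)$ indispensable.
\end{lemma}
\begin{proof}
In this proof hidden constants depend on $\F$. Fix $j$ and write $\PP=\PP_j$. In the coordinates of $\mathcal C_j$, a line near $\ell_j$ is the graph of a pair $(z,y)$ of affine functions of $t$.

Delete a ball of $\mathcal C_j$. Choose $z$ with $\sigma_iz(t_i)>0$ for the two remaining ones. By independence, choose $y$ with $z_Xz(t_X)+y_X\cdot y(t_X)>0$ for all $X\in\PP$. A small positive multiple of $(z,y)$ is a strict transversal to the remaining family, and it survives small perturbations. If the $\PP_j$ are empty, it is now enough to shrink all radii by a common factor close to $1$.

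Otherwise, add $\eps^2$ to all radii. Move each ball $X\in\PP$ by $\eps b_X(0,z_X,y_X)/r_X$, with $b_X$ to be chosen, and do the same for every $j$. For small $\eps$, any transversal of the new family is close to some $\ell_j$, by compactness.

The distance from the $i$-th center of the clamp to the line $(z,y)$ is
\[
r_i-\sigma_iz(t_i)+\frac{|y(t_i)|^2}{2r_i}+O(\|z\|^2+\|y\|^4).
\]
Write $t_2=\mu_1t_1+\mu_3t_3$ with $\mu_1+\mu_3=1$, and put $\mu_2=1$. The only linear relation among the values of an affine function at $t_1,t_2,t_3$ is $\sum\mu_i\sigma_iz(t_i)=0$. Define the positive definite form $Q(y)=\sum\mu_i|y(t_i)|^2/4r_i$. Suppose a line near $\ell_j$ meets the enlarged clamp. Summing the three conditions with weights $\mu_i$ bounds $Q(y)$ by $\eps^2+O(\|z\|^2+\|y\|^4)$. The relation, together with the lower bounds on the $\sigma_iz(t_i)$, bounds $\|z\|$ by a multiple of the same quantity. Hence
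\[
\|z\|=O(\eps^2),\qquad y=\eps Y\quad\text{with}\quad Q(Y)\le1+O(\eps^2).
\]
Conversely, if $Q(Y)<1$, define $Z$ by $\sigma_iZ(t_i)=|Y(t_i)|^2/2r_i-Q(Y)$. Then the line $(\eps^2Z,\eps Y)$ meets the enlarged clamp for small $\eps$.

In both cases, the distance from the line to the new center of $X\in\PP$ is
\[
r_X+\eps\bigl(b_X-\Lambda_X(Y)\bigr)+O(\eps^2),\qquad\text{where }\Lambda_X(Y)=y_X\cdot Y(t_X)/r_X .
\]
The linear forms $\Lambda_X$ are independent. Let $Y^*$ maximize $\Lambda=\sum_X\Lambda_X$ on the ellipsoid $Q\le1$. For each $X$, choose $W_X$ with $\Lambda(W_X)=-1$ and $\Lambda_{X'}(W_X)=1$ for all $X'\ne X$. The gradient of $Q$ at $Y^*$ is a positive multiple of $\Lambda$, so we can fix $\eta>0$ with $Q(Y^*+\eta W_X)<1$ for all $X$. Put $b_X=\Lambda_X(Y^*)+\eta/2$.

A transversal near $\ell_j$ would satisfy $\Lambda(Y)\ge\Lambda(Y^*)+\eta/2-O(\eps)$, which is impossible for small $\eps$. On the other hand, the line given by $Y^*+\eta W_X$ meets all balls of $\mathcal C_j\cup\PP$ other than $X$. It meets the remaining balls of $\F$ because $\ell_j$ passes through their interiors.
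\end{proof}

\paragraph{Two pinned lines.}
The first construction supplies the exact constants.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{exact}(i) and (ii)]
Let $R\ge1$, $k=2d-3$ and $t_0=2\sqrt R+4k$, and let $\alpha>0$ be small. In coordinates $(t,z,y)$, let $A$ and $B$ have radius $R$ and centers $(0,\pm R/\cos\alpha,0)$. They are tangent to the lines $\ell_\pm$ through the origin with directions $e_\pm=(\cos\alpha,\pm\sin\alpha,0)$. Let $n_\pm=(\sin\alpha,\mp\cos\alpha,0)$. Let $f_2,\dots,f_k$ list each vector of an orthonormal basis of the $y$-space twice. Take unit balls $X_1^\pm,\dots,X_k^\pm$ with centers
\[
(t_0\mp3)e_\pm+n_\pm\quad(i=1),\qquad (t_0\mp3i)e_\pm+\tfrac45n_\pm+\tfrac35f_i\quad(2\le i\le k).
\]
Together with $A$ and $B$ they form a family $\G$ of $4d-4$ balls. Add any positive number of disjoint unit balls centered far out on the $t$-axis. They should be so far that any line meeting one of them and $X_1^+$, oriented towards increasing $t$, gives $A$ and $B$ smaller positions than $X_1^+$ and $X_1^-$.

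Now take $\alpha$ small enough. All the balls are disjoint. The triples $B,A,X_1^+$ and $A,B,X_1^-$ are clamps on $\ell_+$ and $\ell_-$. The set $\{X_2^\pm,\dots,X_k^\pm\}$ is independent for $\ell_\pm$, and $\ell_\pm$ meets the interiors of all other balls. Every transversal meets one of the two clamps in its order, so it is $\ell_+$ or $\ell_-$. By Lemma~\ref{perturb}, we get a family with no transversal in which all balls of $\G$ are indispensable. With $R=1$ this shows
\begin{equation}\label{base}
H(d,\gamma)\ge4d-4\qquad\text{for all }d\ge2,\ \gamma\ge1 .
\end{equation}

Now take $R=800d^2$, so that $\sqrt R>14k$. Consider the line $y=0$, $z=\beta(t-t_0)$, with $\beta=7/\sqrt R$, in the limiting position $\alpha=0$. It meets the interior of each $X_i^\pm$ because $0<3i\beta<8/5$. It meets the interiors of $A$ and $B$ because $\beta t_0<17$ and $(R+17)^2<R^2(1+\beta^2)$. So it remains a transversal to $\G$ for small $\alpha$ and after the perturbation. Any set of $4d-4$ balls other than $\G$ omits an indispensable ball. Hence the family has $T(4d-4)$.
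\end{proof}

\paragraph{Many pinned lines.}
In the second construction, one large ball serves as the middle ball of many clamps. The outer balls are placed along a helix, which puts the pinned lines in convex position far from the clamps. There, each line can be given $d-2$ tangent balls of its own. The details are in Appendix~\ref{app}.

\begin{prop}\label{helix}
There is an absolute constant $K$ with the following property. Let $d\ge2$, let $M\ge K$ be an odd integer, and let $N\ge KM^2$ satisfy $N\log N\ge KdM^2$. Then there is a family of $\Omega(N\log N/M)$ disjoint balls in $\R^d$, with radius ratio at most $4N$, that has no transversal and has $\Omega(dM)$ indispensable balls.
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem~\ref{order} and of Theorem~\ref{exact}(iii)]
Put $N=\gamma/4$. If no $M$ satisfies the hypotheses of Proposition~\ref{helix}, then $\min\{\gamma,\gamma L/d\}=O(1)$, and \eqref{base} suffices for Theorem~\ref{order}. Otherwise the largest such $M$ has order $\min\{\sqrt\gamma,\sqrt{\gamma L/d}\}$. Then $H(d,\gamma)=\Omega(dM)$ and \eqref{base} give the claim. For Theorem~\ref{exact}(iii), take for $M$ a constant large enough to give more than $4d$ indispensable balls. The hypotheses hold when $\gamma L\ge Cd$ and $C$ is large.
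\end{proof}

\section{Conclusion and open problems}

We end with two remarks on the scope of the results, and three questions.

\begin{itemize}
\item We have not optimized the constant $C$. In particular, Theorem~\ref{exact}(ii) says nothing in low dimension, even for congruent balls.
\item In fixed dimension, Theorem~\ref{order} reads $H(d,\gamma)=\Theta(\sqrt\gamma)$. By Theorem~\ref{exact}(i), this growth is caused entirely by families of $O(\gamma\log2\gamma)$ balls.
\end{itemize}

\begin{pb}
Does $T(4d-3)$ imply $T$ for sufficiently large families of bounded radius ratio when $d=2$ or $d=3$?
\end{pb}
In these two dimensions we only place the optimal constant between $4d-3$ and $2d+5$. For $d=3$, the sole obstacle is the cyclic case in the proof of Proposition~\ref{fine}.

\begin{pb}
What is the exact Helly number of pairwise-inflatable balls?
\end{pb}
Theorem~\ref{inflatable} and the construction behind \eqref{base} show that it is $\Theta(d)$. We do not determine the constant, nor the exact maximum number of geometric permutations asked for in~\cite{CGHP}.

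\begin{pb}
For fixed $d$, does $H(d,\gamma)/\sqrt\gamma$ converge as $\gamma\to\infty$?
\end{pb}

\appendix

\section{Proof of Proposition~\ref{helix}}\label{app}

\begin{proof}
Put $\theta=M/N$, which is small when $K$ is large. Assume first $d\ge4$, and identify the first four coordinates with $\mathbb C^2$. Let $g^s$ be the rotation
\[
(\zeta_1,\zeta_2)\mapsto(e^{is/N}\zeta_1,\ e^{is/M}\zeta_2)
\]
that fixes the remaining coordinates, and let $c(s)=g^s(3N,3M^2/N)$.

\medskip\noindent\emph{The clamps.}
The midpoint $\mu$ of $c(-\frac12)$ and $c(\frac12)$ has positive real coordinates. Put $p=(p_1,p_2)=\mu/|\mu|$ and $R=|\mu|-1$. The unit vector $v$ from $c(-\frac12)$ towards $c(\frac12)$ has the form $i(a,b)$, with $a>0$ and
\[
\frac ba=\theta\,\frac{M\sin(1/2M)}{N\sin(1/2N)}\in[\theta/2,\theta].
\]
Let $A$ be the ball of radius $R$ at the origin. For $s\in\mathbb Z+\frac12$ with $|s|\le M/2$, let $B_s$ be the unit ball centered at $c(s)$. These balls are disjoint, since $|c(s)|>R+1$ and $|c(s)-c(s')|\ge6N\sin(|s-s'|/2N)>2$ for $s\neq s'$.

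Let $\ell_0$ be the line of points $x(t)=Rp+tv$, and let $\ell_j=g^j\ell_0$ for integers $|j|<M/2$. As $p\perp v$, the triple $B_{-1/2},A,B_{1/2}$ is a clamp on $\ell_0$. By symmetry, $B_{j-1/2},A,B_{j+1/2}$ is a clamp on $\ell_j$.

We check that $\ell_j$ meets the interiors of all other $B_s$. It suffices to show $\dist(c(s),\ell_0)<1$ for $3/2\le|s|\le M$. Let
\[
e=c(s)-\mu-s\bigl(c(\tfrac12)-c(-\tfrac12)\bigr)
\]
be the error of linear interpolation. It equals $(s^2-\frac14)/2$ times a weighted average of $c''$ over $[-|s|,|s|]$, and $c''(\sigma)=-\frac3N(e^{i\sigma/N},e^{i\sigma/M})$. Put $\xi=3(s^2-\frac14)/2N$, so that $0<\xi<1/2$. Then $|e|^2\le2\xi^2$ and $e\cdot p\le-\xi(p_1+p_2)\cos1\le-\xi/2$. The point $c(s)-p-e$ lies on $\ell_0$, and $|p+e|^2\le1-\xi+2\xi^2<1$, as required.

\medskip\noindent\emph{Distant tangent balls.}
Let $t\ge10N$ and $1\le|j|\le M$, and put $\delta=g^jx(t)-x(t)$. We have $Rp_1\le3N$ and $Rp_2\le3\theta M$. So the two complex coordinates of $x(t)$ have moduli at most $2t$ and $2\theta t$, and
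\begin{equation}\label{delta}
|\delta|\le4|j|t/N\le4\theta t .
\end{equation}
The unit vector $w=i(b,-a)$ is orthogonal to $p$ and $v$, and
\begin{align*}
\delta\cdot w&=tab\Bigl(\cos\frac jN-\cos\frac jM\Bigr)+bRp_1\sin\frac jN-aRp_2\sin\frac jM\\
&\ge\frac{\theta tj^2}{9M^2}-6\theta|j|\ \ge\ \frac{\theta tj^2}{10M^2}.
\end{align*}
Here we used $ab\ge\theta/3$, the bound $\cos(j/N)-\cos(j/M)\ge j^2/3M^2$, and $t\ge10KM^2$. With $r=100\theta t$, it follows that $|\delta|^2<2r\,\delta\cdot w$. In other words, the ball of radius $r$ centered at $x(t)+rw$, which is tangent to $\ell_0$, contains every such point $g^jx(t)$ in its interior. This remains true when $w$ is replaced by a nearby unit vector $w'$ orthogonal to $p$ and $v$.

For $|j|<M/2$, the image of this ball under $g^j$ is tangent to $\ell_j$, and its interior meets all the other lines. It lies within distance $210\theta t$ of $x(t)$. Call it a \emph{$j$-ball at $t$}. Any $j$-balls with linearly independent vectors $w'$ form an independent set for the clamp on $\ell_j$. We can choose $d-2$ such vectors as close to $w$ as we wish.

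\medskip\noindent\emph{Excluding other transversals.}
Add a ball $G$ centered at $x(10N)$, with a radius in $[M/3,M/2]$ chosen so that no $\ell_j$ is tangent to it. Let $J$ be the set of $j$ for which $\ell_j$ meets $G$. By \eqref{delta}, $J$ contains every $j$ with $|j|<M/120$, so $|J|=\Theta(M)$.

The ball $B_{1/2}$ lies within distance $3$ of $x(0)$. So a line meeting $B_{1/2}$ and then $G$ has a direction $u$ with $|u-v|\le(6+M)/10N\le\theta/5$. Moreover,
\[
\pm c(\pm M/2)\cdot v\ge3Na\sin(\theta/2)\ge1.4M,\qquad |c(s)|\le4N .
\]
Along $u$, therefore, $B_{-M/2}$ has negative position, $A$ has position $0$, and $B_{M/2}$ has positive position. It follows that any transversal to $A$, $G$ and all the $B_s$ meets $A$ between $B_{j-1/2}$ and $B_{j+1/2}$ for some $j$. It must then be $\ell_j$, with $j\in J$.

\medskip\noindent\emph{Assembling the family.}
Let $t_k=10N(1+700\theta)^k$ for those integers $k\ge0$ with $t_k\le N^{3/2}$. There are $\Omega(N\log N/M)$ of them, with a constant independent of $K$. The balls of radius $210\theta t_k$ centered at $x(t_k)$ are pairwise disjoint. They avoid $A$ and the $B_s$, which lie within distance $4N$ of the origin. The first of them contains $G$.

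Since $N\log N\ge KdM^2$, we can assign to each $j\in J$ its own $d-2$ indices $k\ge1$. At the corresponding $t_k$ we place an independent set $\PP_j$ of $j$-balls. At each unused $t_k$ with $k\ge1$, we place the ball of radius $5\theta t_k$ centered at $x(t_k)$. By \eqref{delta}, its interior meets all the lines $\ell_j$. All radii lie in $[1,4N]$, because $10M\le\theta t_k\le M\sqrt N\le N/\sqrt K$.

The transversals of the resulting family are exactly the $\ell_j$ with $j\in J$, and Lemma~\ref{perturb} applies. The indispensable balls include the $(d-2)|J|$ balls of the sets $\PP_j$ and at least $|J|$ of the balls $B_s$. So there are $\Omega(dM)$ of them.

For $d=2$ or $d=3$, drop the second complex coordinate, so that $c(s)=3Ne^{is/N}$, $p=1$ and $v=i$, and take all $\PP_j$ empty. The estimates for the clamps, inequality \eqref{delta} and the argument involving $G$ remain valid. We obtain $\Omega(M)=\Omega(dM)$ indispensable balls.
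\end{proof}

\end{document}
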